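\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Mob}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\uCH}{\underline{\mathrm{CH}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hz}{\hat 0}
\newcommand{\ho}{\hat 1}
\newcommand{\pP}{{}_pP}
\newcommand{\pZ}{{}_pZ}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\Ann}{ann}
\DeclareMathOperator{\Span}{span}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
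\end{center}

\noindent{\Large\bf Matroid parity modules in degree two}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Braden, Huh, Matherne, Proudfoot, and Wang left open whether the $p$-Kazhdan--Lusztig polynomial of a matroid can be computed, beyond its linear term, by a purely combinatorial algorithm. We prove for every prime $p$ that no algorithm which works by iterated counting of flats can do this, even in rank four. We also give a formula for the quadratic term in terms of an explicit linear system, and we show that this term encodes the rank modulo $p$ of an arbitrary graph.
\end{quote}
}

\section{Introduction}
To a matroid $M$ and a prime $p$, Braden, Huh, Matherne, Proudfoot, and Wang \cite{Parity} attach a graded module over the graded M\"obius algebra of $M$ with coefficients in $\F_p$, called the {\bf parity module}. Its Poincar\'e polynomial is the {\bf \boldmath$p$-$Z$-polynomial} $\pZ_M(t)$, and the Poincar\'e polynomial of its space of generators is the {\bf \boldmath$p$-Kazhdan--Lusztig polynomial} $\pP_M(t)$. When $M$ is realized by a complex hyperplane arrangement, the parity module is the cohomology of a parity sheaf \cite{JMW} on the arrangement Schubert variety.

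In characteristic zero, the same construction gives the intersection cohomology module of \cite{Singular}. The two polynomials are then those of \cite{EPW,PXY}, and they can be computed by a recursion over the lattice of flats together with a degree bound. In characteristic $p$ the recursion survives, but the degree bound does not. The linear coefficients can still be found by counting flats that satisfy certain congruences \cite[1.9]{Parity}. Whether there is a purely combinatorial algorithm for the other coefficients is left open in \cite[\S 1.2]{Parity}.

We give this question a precise form and answer it in the negative. We call an invariant of matroids a {\bf counting invariant} if, in each rank, it is determined by the Weisfeiler--Leman algorithm of some fixed dimension applied to the lattice of flats. This class contains every invariant defined by a recursion over intervals, including the ordinary Kazhdan--Lusztig polynomial and the linear coefficient of $\pP_M(t)$. Our main result (Theorem \ref{main}) implies that the coefficient of $t^i$ in $\pP_M(t)$ is a counting invariant if and only if $i\leq 1$. This holds for every prime, with no hypothesis from complexity theory.

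We also determine what takes the place of counting in degree two. For every matroid, we express the quadratic coefficients in terms of explicit linear equations in unknowns indexed by flats (Theorem \ref{quadratic}). Already in rank four, these equations are as complicated as arbitrary linear equations over $\F_p$ (Theorem \ref{universal}). This is in the spirit of Williamson's theorem that arithmetic questions are encoded in parity sheaves on flag varieties \cite{Wil}. Our passage from linear equations to a lower bound on counting uses a construction of Cai, F\"urer, and Immerman \cite{CFI}, as extended to all primes by Atserias, Bulatov, and Dawar \cite{ABD}.

Section \ref{parity} reviews parity modules and Chow rings, and Section \ref{results} contains the precise statements. We derive the linear equations in Section \ref{presentation} and solve them for a family of matroids built from graphs in Section \ref{numerics}. The main theorem is proved in Section \ref{pair}.

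\section{Parity modules}\label{parity}
Fix a prime $p$. Vector spaces are over $\F_p$ unless we say otherwise, and all matroids are simple. We write $\hz$ and $\ho$ for the smallest and largest flats of a matroid $M$, and we refer to flats of ranks one, two, and three as {\bf points}, {\bf lines}, and {\bf planes}. For a flat $F$, let $M^F$ and $M_F$ be the matroids with lattices of flats $[\hz,F]$ and $[F,\ho]$.

The {\bf graded M\"obius algebra} $\Mob(M)$ has a basis element $y_F$ of degree $\rk F$ for each flat $F$. The product $y_Fy_G$ is $y_{F\vee G}$ if $\rk F+\rk G=\rk(F\vee G)$, and zero otherwise. Let $\fm$ be the ideal of elements of positive degree. Given a finite dimensional graded module $N$ and an upwardly closed set $\Sigma$ of flats, put
$$\Ann_\Sigma:=\{a\in N\mid y_Fa=0\text{ for all }F\in\Sigma\}\qquad\text{and}\qquad\Span_\Sigma:=\sum_{F\in\Sigma}y_FN.$$
The module $N$ is {\bf pure} if $\Ann_\Sigma+\Ann_{\Sigma'}=\Ann_{\Sigma\cap\Sigma'}$ and $\Span_\Sigma\cap\Span_{\Sigma'}=\Span_{\Sigma\cap\Sigma'}$ for all $\Sigma$ and $\Sigma'$. This condition is preserved by duality. We will use the following results of \cite{Parity}.

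\begin{itemize}
\item Up to isomorphism, there is a unique indecomposable pure module $\E(M)$ such that $y_{\ho}\E^0(M)\neq 0$ \cite[Theorem A]{Parity}. This is the parity module. The polynomials $\pZ_M(t)$ and $\pP_M(t)$ are the Poincar\'e polynomials of $\E(M)$ and $\E(M)/\fm\E(M)$. They have constant term 1 and are multiplicative under direct sums \cite[Theorem B]{Parity}.

\item By \cite[1.7]{Parity}, we have
\begin{equation}\label{recursion}
t^{\rk M}\,\pZ_M(t^{-1})=\pZ_M(t)=\sum_F t^{\rk F}\,\pP_{M_F}(t).
\end{equation}

\item A flat $F\neq\ho$ is {\bf resonant} if every line of $M_F$ has cardinality congruent to 1 modulo $p$. The linear coefficient of $\pZ_M(t)$ is the number of resonant flats, and that of $\pP_M(t)$ is this number minus the number of points \cite[1.9]{Parity}.

\item For a pure module $N$, let $I_F(N)$ be the image of the socle of $y_FN$ in $y_FN/\fm y_FN$, with degrees lowered by $\rk F$. By \cite[Theorem F]{Parity},
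\begin{equation}\label{decomposition}
N\cong\bigoplus_F I_F(N)\otimes\E(M^F).
\end{equation}
\end{itemize}

Let $\D(M)$ be the socle of $\E(M)$, that is, the annihilator of $\fm$. The dual of $\E(M)$, with degrees raised by $\rk M$, has the properties that characterize $\E(M)$, and is therefore isomorphic to it. Together with \eqref{recursion}, this gives
\begin{equation}\label{socle}
t^{\rk M}\,\pP_M(t^{-1})=\sum_i t^i\dim\D^i(M)\qquad\text{and}\qquad \pZ_M(t)=\sum_F\sum_i t^i\dim\D^i(M_F).
\end{equation}

The {\bf augmented Chow ring} $\CH(M)$ is generated by classes $y_i$ for the points $i$ and $x_F$ for the flats $F\neq\ho$. The relations are $y_i=\sum_{F\not\ni i}x_F$, along with $y_ix_F=0$ for $i\notin F$ and $x_Fx_G=0$ for incomparable $F$ and $G$. It is a pure module over $\Mob(M)$ \cite[1.6]{Parity}. If $\rk M>0$, the quotient $\uCH(M):=\CH(M)/\fm\CH(M)$ is the {\bf Chow ring} of $M$. It contains the classes
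$$\alpha:=\sum_{i\in F\neq\ho}x_F\qquad\text{and}\qquad\beta:=\sum_{i\notin F\neq\hz}x_F=-x_{\hz},$$
which do not depend on $i$. If we put $x_{\ho}:=-\alpha$, then $\{x_F\mid\rk F\geq2\}$ is a basis for $\uCH^1(M)$ \cite{FY}. The ring $\uCH(M)$ is spanned by the squarefree monomials indexed by chains of flats other than $\hz$ and $\ho$ \cite[5.5]{AHK}. Both rings have degree maps and satisfy Poincar\'e duality over $\Z$, and thus over $\F_p$; see \cite[6.19]{AHK} and \cite[1.3]{Semismall}, along with \cite{LLPP} for integer coefficients in the augmented case.

Finally, we need the pullback maps of \cite[\S 2]{Semismall}, which are all defined over $\Z$. The quotient map $\CH(M)\to\uCH(M)$ takes a class $a$ to a class of degree $\deg(x_{\hz}a)$. For each flat $F$, there is a surjective ring homomorphism $\CH(M)\to\CH(M_F)$ that takes $a$ to a class of degree $\deg(y_Fa)$ and takes $\fm$ onto the corresponding ideal of $\Mob(M_F)$. For each chain $\hz=F_0<\cdots<F_s=\ho$, there is a ring homomorphism
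\begin{equation}\label{pullback}
\varphi:\uCH(M)\to\uCH(M_1)\otimes\cdots\otimes\uCH(M_s)\qquad\text{with}\qquad\deg(x_{F_1}\cdots x_{F_{s-1}}a)=\deg\varphi(a),
\end{equation}
where $M_j$ has lattice of flats $[F_{j-1},F_j]$. It satisfies
$$\varphi(\beta)=\beta_1,\qquad\varphi(\alpha)=\alpha_s,\qquad\varphi(x_{F_j})=-\alpha_j-\beta_{j+1}\quad(0<j<s).$$
For $F$ not in the chain, $\varphi(x_F)$ is the class $x_F$ in the $j^{\text{th}}$ factor if $F_{j-1}<F<F_j$, and it is zero if there is no such $j$.

\section{Results}\label{results}
Let $K(M)$ be the space of functions $F\mapsto c_F\in\F_p$ on the flats of rank at least two that satisfy the following equations. First, for every plane $P$,
\begin{equation}\label{plane}
(|P|-1)\,c_P=\sum_{\ell\subset P}(|\ell|-1)\,c_\ell,
\end{equation}
where the sum is over the lines in $P$. Second, for every pair $G<G'$ such that $\rk G'=\rk G+2$ and $G$ contains a line $\ell$ with $|\ell|\not\equiv 1\pmod p$,
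\begin{equation}\label{interval}
c_{G'}-c_G=\sum_{G<F<G'}(c_F-c_G).
\end{equation}
Let $\nu(M)$ be the number of flats $F\neq\hz,\ho$ such that $F$ is not resonant and every line contained in $F$ has cardinality congruent to 1 modulo $p$.

\begin{theorem}\label{quadratic}
For any matroid $M$, the coefficient of $t^{\rk M-2}$ in $\pP_M(t)$ is $\dim K(M)-\nu(M)$, and the coefficient of $t^2$ in $\pZ_M(t)$ is
$$\sum_F\big(\dim K(M_F)-\nu(M_F)\big).$$
\end{theorem}

By \eqref{recursion} and the formula for the linear terms, this also determines the coefficient of $t^2$ in $\pP_M(t)$. The next result says that the linear algebra cannot be avoided. For a nonempty simple graph $\Gamma$, let $\nul_p(\Gamma)$ be the dimension of the kernel of its adjacency matrix over $\F_p$.

\begin{theorem}\label{universal}
For every simple graph $\Gamma$ with $m\geq 1$ vertices, there is an explicit matroid $M=M(\Gamma)$ of rank four, with at most $2pm+p+3$ elements, such that the coefficient of $t^2$ in $\pP_M(t)$ is equal to $\nul_p(\Gamma)$ plus a number that depends only on $p$ and the degree sequence of $\Gamma$.
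\end{theorem}

To state the main theorem, we recall Hella's {\bf bijective game} \cite{Hella}. It is played on two finite posets $L$ and $L'$ of the same size, using $k$ pairs of pebbles which begin off the board. In each round, the first player picks up a pair of pebbles, the second player chooses a bijection $f:L\to L'$, and the first player places the pair on $F$ and $f(F)$ for some $F\in L$. The second player loses if the pebbled pairs ever fail to define an isomorphism of induced subposets.

We say that two matroids are {\bf \boldmath$k$-equivalent} if the second player can play forever on their lattices of flats. This holds exactly when the lattices satisfy the same $k$-variable sentences of first order logic with counting quantifiers \cite{Hella}, or equivalently when the $(k-1)$-dimensional Weisfeiler--Leman algorithm fails to distinguish them \cite{CFI}. An invariant is a {\bf counting invariant} if, for each $r$, there is a $k$ such that it agrees on $k$-equivalent matroids of rank $r$.

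\begin{theorem}\label{main}
For every prime $p$ and every $k\geq 3$, there exist $k$-equivalent matroids $M$ and $M'$ of rank four, with $O(p^3k)$ elements, such that
$$\pP_M(t)-\pP_{M'}(t)=\pZ_M(t)-\pZ_{M'}(t)=2t^2.$$
If $p$ is odd, they may be taken to be realizable over $\Q$.
\end{theorem}

\begin{corollary}\label{iff}
The coefficient of $t^i$ in $\pP_M(t)$ is a counting invariant if and only if $i\leq 1$. The same is true for $\pZ_M(t)$.
\end{corollary}

\begin{remark}\label{tables}
Here is why counting invariants model combinatorial algorithms. Suppose that an algorithm fills in tables indexed by tuples of fewer than $k$ flats, beginning with the order relation. To compute a new entry, it lets one further flat vary, records the existing entries indexed by the flats now in hand, and applies an arbitrary function to the multiset of these records. At a winning position, the second player's bijection matches the choices of a further flat so that the position remains winning. By induction, corresponding entries agree at all winning positions, and therefore the output is the same for $k$-equivalent matroids.

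With $k=3$, this already includes convolution and inversion in the incidence algebra, truncation of polynomials, and testing congruences. Thus the ordinary Kazhdan--Lusztig and $Z$-polynomials are counting invariants, and so are the linear coefficients of $\pP_M(t)$ and $\pZ_M(t)$.
\end{remark}

\begin{remark}\label{scope}
The question in \cite{Parity} is informal, and Theorem \ref{main} does not exclude algorithms that choose an ordering of the flats. Gaussian elimination is such an algorithm, and it computes the quadratic coefficients by Theorem \ref{quadratic}. What Theorem \ref{universal} shows is that any algorithm must in effect compute ranks of arbitrary matrices over $\F_p$. Indeed, a homogeneous linear system can be rewritten, using auxiliary variables, as one with coefficients 0 and 1, and the rank of the new system is half the rank of its incidence graph.
\end{remark}

\section{A presentation in degree two}\label{presentation}
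We prove Theorem \ref{quadratic} by applying \eqref{decomposition} to the augmented Chow ring. In characteristic zero, the role of $\beta$ in the following lemma goes back to \cite{Singular}.

\begin{lemma}\label{chow}
There is an isomorphism of graded $\Mob(M)$-modules
$$\CH(M)\;\cong\;\E(M)\oplus\bigoplus_{F\neq\ho}\beta\,\uCH(M_F)\otimes\E(M^F).$$
If $\rk M>0$, the socle of $\CH(M)$ is isomorphic to $\uCH(M)$ with degrees raised by one.
\end{lemma}

\begin{proof}
Suppose that $\rk M>0$. By Poincar\'e duality for $\CH(M)$ and $\uCH(M)$, the annihilator of $x_{\hz}$ is $\fm\CH(M)$. Using duality once more, the annihilator of $\fm$ is $x_{\hz}\CH(M)$. This proves the second statement, and it shows that $I_{\hz}(\CH(M))=\beta\,\uCH(M)$.

In the same way, the annihilator of $y_F$ is the kernel of the map to $\CH(M_F)$, so $y_F\CH(M)$ is isomorphic to $\CH(M_F)$ with degrees raised by $\rk F$. It follows that $I_F(\CH(M))$ is $\beta\,\uCH(M_F)$ for $F\neq\ho$ and $\F_p$ for $F=\ho$. Now apply \eqref{decomposition}.
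\end{proof}

\begin{proposition}\label{kernel}
Suppose that $\rk M>0$. Then $\beta=0$ if and only if $\hz$ is resonant, and the map $c\mapsto\sum c_Fx_F$ identifies $K(M)$ with the kernel of $\beta:\uCH^1(M)\to\uCH^2(M)$.
\end{proposition}

\begin{proof}
In rank one we have $\alpha=\beta=0$. For a matroid of rank two with $n$ points, $\alpha$ and the classes of the points have degree 1, and $\beta$ has degree $n-1$. This proves the proposition when $\rk M\leq 2$. For a matroid of rank three with $n$ points, Equation \eqref{pullback} then gives $\deg(\alpha\beta)=n-1$ and $\deg(\beta x_\ell)=|\ell|-1$ for each line $\ell$.

Now let $\rk M\geq 3$. By Poincar\'e duality, a class vanishes if and only if it pairs to zero with every chain monomial of complementary degree. We compute these pairings using \eqref{pullback}. Since $\varphi(\beta)=\beta_1$, a chain containing a point pairs to zero with every multiple of $\beta$. A chain that omits only rank one pairs with $\beta$ to give $|\ell|-1$, where $\ell$ is the line in the chain. This proves the first statement.

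Next, put $a=\sum c_Fx_F$ and pair $\beta a$ with a chain that omits rank one and exactly one other rank. If the other rank is two, the chain begins $\hz<P$ for some plane $P$, and the pairing is
$$\sum_{\ell\subset P}(|\ell|-1)c_\ell-(|P|-1)c_P.$$
Otherwise the chain begins $\hz<\ell$ for some line $\ell$, and it has one further step $G<G'$ of length two, with $\ell\leq G$. If there are $n$ flats strictly between $G$ and $G'$, the pairing is
$$(|\ell|-1)\Big(\sum_{G<F<G'}c_F-c_{G'}-(n-1)c_G\Big).$$
These expressions all vanish if and only if \eqref{plane} and \eqref{interval} hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
By \eqref{socle}, it suffices to show that $\dim\D^2(M)=\dim K(M)-\nu(M)$. This is clear in rank zero. In positive rank, taking socles in Lemma \ref{chow} gives
$$\uCH(M)[-1]\;\cong\;\D(M)\oplus\beta\,\uCH(M)\oplus\bigoplus_{F\neq\hz,\ho}\beta\,\uCH(M_F)\otimes\D(M^F),$$
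where $[-1]$ raises degrees by one. In degree zero, this says that $\D^0(M)=0$ for every matroid of positive rank, so the last sum vanishes below degree two. In degree one, it says that $\D^1(M)$ has dimension 1 if $\hz$ is resonant and 0 otherwise.

In degree two, a flat $F\neq\hz,\ho$ therefore contributes dimension 1 to the last sum if it is counted by $\nu(M)$, and 0 otherwise. Hence
$$\dim\uCH^1(M)=\dim\D^2(M)+\dim\beta\,\uCH^1(M)+\nu(M),$$
and the result follows from Proposition \ref{kernel}.
\end{proof}

\section{Numerics}\label{numerics}
We now construct the matroids of Theorem \ref{universal}. Consider a set with $n\geq5$ elements and a family of four-element subsets, called {\bf quadrangles}, no two of which share three elements. This determines a sparse paving matroid $M$ of rank four. Its lines are all of the pairs, and its planes are the quadrangles along with the triples not contained in any quadrangle, which we call {\bf triangles}. For a triangle $T$, a quadrangle $Q$, and a line $\ell$, the equations for $K(M)$ become
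\begin{equation}\label{first}
2c_T=\sum_{\ell\subset T}c_\ell,\qquad 3c_Q=\sum_{\ell\subset Q}c_\ell,
\end{equation}
\begin{equation}\label{second}
c_{\ho}-c_\ell=\sum_{P\supset\ell}(c_P-c_\ell),
\end{equation}
where the last sum is over planes. Any choice of scalars $t_i$ gives a solution $c_F=\sum_{i\in F}t_i$, and we call such solutions {\bf additive}.

Since all lines have two elements, $\nu(M)$ is the number of points that are not resonant. A point of a triangle is never resonant, and in both constructions below every point lies on a triangle. By Theorem \ref{quadratic}, the coefficient of $t^2$ in $\pP_M(t)$ is then $\dim K(M)-n$.

Suppose first that $p$ is odd. For each vertex $v$ of $\Gamma$, choose $0\leq r_v<p$ such that $\deg v+2r_v\equiv 2\pmod p$. Let $\Gamma^+$ be obtained from $\Gamma$ by attaching $r_v$ new leaves to each $v$. The ground set of $M(\Gamma)$ consists of disjoint pairs $\ell_v$, one for each vertex of $\Gamma^+$, together with $j$ extra points, where $j\geq4$ is minimal such that $n\equiv4\pmod p$. The quadrangles are the sets $\ell_v\cup\ell_w$ for the edges $vw$ of $\Gamma^+$. (Declaring certain pairs of lines to be coplanar in this way is familiar from the V\'amos matroid.)

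\begin{proposition}\label{odd}
If $p$ is odd, the coefficient of $t^2$ in $\pP_{M(\Gamma)}(t)$ is $\nul_p(\Gamma)$ plus the number of edges of $\Gamma^+$.
\end{proposition}

\begin{proof}
Let $c$ satisfy \eqref{first}. Put $s_i:=\sum_{\ell\ni i}c_\ell$, and for a line $\ell$ in a quadrangle $Q$ put
$$u_Q(\ell):=c_\ell+c_{Q\smallsetminus\ell}-c_Q.$$
For each $i\in Q$, Equation \eqref{first} gives
\begin{equation}\label{sumzero}
\sum_{i\in\ell\subset Q}u_Q(\ell)=0.
\end{equation}
Fix a line $\ell=\{i,i'\}$, and for $h\notin\ell$ put $e_h:=c_{\{i,h\}}+c_{\{i',h\}}-c_\ell$. By \eqref{first}, a triangle $T=\ell\cup\{h\}$ has $2(c_T-c_\ell)=e_h$, and a quadrangle $Q=\ell\cup\{h,h'\}$ has $2(c_Q-c_\ell)=e_h+e_{h'}+u_Q(\ell)$. Since $\sum_he_h=s_i+s_{i'}-nc_\ell$ and $n\equiv 4$, Equation \eqref{second} is equivalent to
\begin{equation}\label{rewritten}
2c_\ell=(s_i-c_{\ho})+(s_{i'}-c_{\ho})+\sum_{Q\supset\ell}u_Q(\ell).
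\end{equation}

Let $K_0$ be the space of solutions to \eqref{first} such that $c_{\ho}=0$ and
\begin{equation}\label{reduced}
2c_\ell=\sum_{Q\supset\ell}u_Q(\ell)\qquad\text{for all }\ell.
\end{equation}
Equations \eqref{sumzero} and \eqref{reduced} force every $s_i$ to vanish, so $K_0\subset K(M)$. Conversely, given $c\in K(M)$, subtract the additive solution with $t_i=(s_i-c_{\ho})/2$. This does not change the numbers $u_Q(\ell)$, so the difference satisfies \eqref{reduced}. It therefore has $s_i=0$ for all $i$, and then $c_{\ho}=0$ by \eqref{rewritten}. An additive solution satisfying \eqref{reduced} has $t_i+t_{i'}=0$ for all $i\neq i'$, which forces $t=0$. We conclude that $\dim K(M)=n+\dim K_0$.

It remains to solve \eqref{reduced}. The values on triangles are determined by \eqref{first}, and $c_\ell=0$ if $\ell$ lies in no quadrangle. Within a quadrangle $Q=\ell_v\cup\ell_w$, the four lines other than $\ell_v$ and $\ell_w$ lie in no other quadrangle. For these four lines, \eqref{reduced} says exactly that $c_Q=0$ and $c_\ell=c_{Q\smallsetminus\ell}$. This leaves two unknown values, whose sum is determined by \eqref{first} from $c_{\ell_v}$ and $c_{\ell_w}$. Each edge of $\Gamma^+$ thus contributes one free parameter.

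Writing $z_v:=c_{\ell_v}$, the remaining equations are
$$2z_v=\sum_{w\sim v}(z_v+z_w),$$
with adjacency taken in $\Gamma^+$. For a new leaf $w$ attached to $v$, this says that $z_w=z_v$. After this substitution, the equation at a vertex $v$ of $\Gamma$ reads $(\deg v+2r_v-2)z_v+\sum_{w\sim v}z_w=0$, with degree and adjacency now taken in $\Gamma$. By the choice of $r_v$, its solutions form the kernel of the adjacency matrix.
\end{proof}

\begin{lemma}\label{realizable}
Let $p$ be odd, and let $\Gamma$ be bipartite with parts $A$ and $B$. Suppose that the vertices in $B$ have degree three and distinct neighborhoods. Then $M(\Gamma)$ is realizable over $\Q$.
\end{lemma}

\begin{proof}
For the vertices in $A$, choose pairwise skew rational lines in $\mathbb{P}^3$, no four on a quadric. Each vertex in $B$ selects three of these lines, whose common transversals form one ruling of a smooth quadric. These quadrics are distinct, and each such ruling contains infinitely many rational lines.

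Go through the vertices of $B$ in turn, choosing a transversal that lies on none of the other quadrics and meets no previously chosen line apart from the required three. This excludes only finitely many transversals, because a line not on the quadric meets at most two of them. For each new leaf of $\Gamma^+$, choose a general line meeting the line of its neighbor. We obtain distinct lines with intersection graph $\Gamma^+$. This graph is bipartite, so no three of the lines are coplanar.

Now place $\ell_v$ at two general points of the line of $v$, and place the extra points generally in $\mathbb{P}^3$. By Rado's theorem, general vectors in given subspaces are independent if any $d$ of the subspaces, counted with multiplicity, span at least $d$ dimensions. Hence the only dependent sets with at most four elements are the quadrangles.
\end{proof}

For $p=2$ we need a different construction. For each vertex $v$ of $\Gamma$, take four points $a_v,b_v,a'_v,b'_v$, and put $\ell_v:=\{a_v,b_v\}$ and $\ell'_v:=\{a'_v,b'_v\}$. Take two extra pairs $\{g,g'\}$ and $\{h,h'\}$, so that $n=4m+4$. The quadrangles of $M(\Gamma)$ are the following sets, for each vertex $v$:
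\begin{itemize}
\item $\ell_v\cup\ell'_v$, $\;\ell_v\cup\{g,g'\}$, and $\ell_v\cup\{h,h'\}$;
\item $\ell_v\cup\ell_w$ and $\ell_v\cup\ell'_w$, for each $w\neq v$ not adjacent to $v$;
\item $\ell_v\cup\{a_w,a'_w\}$ and $\ell_v\cup\{b_w,b'_w\}$, for each $w$ adjacent to $v$.
\end{itemize}
Every point outside $\ell_v$ lies in exactly one quadrangle containing $\ell_v$. A triple that lies in a quadrangle but contains no $\ell_w$ consists of one point of some $\ell_v$ and the entire second pair in the list above, and it determines both $v$ and that pair. Thus no two quadrangles share three points.

\begin{proposition}\label{even}
If $p=2$, the coefficient of $t^2$ in $\pP_{M(\Gamma)}(t)$ is
$$\nul_2(\Gamma)+\tau-\binom n2+n+m-2,$$
where $\tau$ is the number of triangles of $M(\Gamma)$.
\end{proposition}

\begin{proof}
Let $Y$ be the space of functions on lines that sum to zero on every triangle. It contains the functions $\{i,i'\}\mapsto t_i+t_{i'}$, which form a space of dimension $n-1$. It also contains the indicator functions of the lines $\ell_v$, which lie in no triangle. We claim that $Y$ is the direct sum of the two resulting subspaces.

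Given an element of $Y$, subtract the unique function of the first kind that makes it vanish on all lines through $g$. Using the triangles through $g$, we see that it now vanishes on every line except possibly the lines $\ell_v$ and the lines $\{g',i\}$ with $i\in\ell_v$. The triangle $\{g',h,i\}$ shows that it vanishes on the latter as well. This proves the claim, and so $\dim Y=n-1+m$.

Equation \eqref{first} says that the restriction of $c$ to lines belongs to $Y$, and it determines $c$ on quadrangles. Let $K_0\subset K(M)$ consist of the solutions that vanish on all lines other than the $\ell_v$. Subtracting additive solutions shows that $\dim K(M)=n-1+\dim K_0$.

To find $K_0$, fix the values $z_v:=c_{\ell_v}$ and $c_{\ho}$. If $d_\ell$ is the number of planes containing $\ell$, then \eqref{second} becomes the following system for the values on triangles:
$$\sum_{T\supset\ell}c_T=\rho_\ell,\qquad\text{where}\qquad\rho_\ell:=c_{\ho}+(d_\ell+1)c_\ell+\sum_{Q\supset\ell}c_Q.$$
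It is solvable if and only if $\rho$ is orthogonal to $Y$, and then its solutions form an affine space of dimension $\tau-\binom n2+\dim Y$. Orthogonality to $Y$ means that $\sum_{\ell\ni i}\rho_\ell=0$ for each point $i$ and $\rho_{\ell_v}=0$ for each vertex $v$.

The coefficient of $z_v$ in $\sum_{\ell\ni i}\rho_\ell$ is 3 if $i\notin\ell_v$, and it is $(d_{\ell_v}+1)+3d_{\ell_v}$ if $i\in\ell_v$. The coefficient of $c_{\ho}$ is $n-1$. All of these are odd, so the first condition says that $c_{\ho}=\sum_vz_v$. Given this, we have
$$\rho_{\ell_v}=c_{\ho}+z_v+\sum_{w\neq v,\;w\not\sim v}z_w=\sum_{w\sim v}z_w.$$
Therefore $\dim K_0=\nul_2(\Gamma)+\tau-\binom n2+n-1+m$, and $\dim K(M)-n$ is as stated.
\end{proof}

When $p=2$ and $\Gamma$ has $e$ edges, there are $4m+3\binom m2+e$ quadrangles, so $\tau$ depends only on $m$ and $e$. Propositions \ref{odd} and \ref{even} therefore prove Theorem \ref{universal}.

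\section{The equivalent pair}\label{pair}
It remains to prove Theorem \ref{main}. The linear systems and the strategy used here are adapted from \cite{CFI,ABD}; we give the details because our game is played on flats rather than on vertices.

Fix a connected simple bipartite cubic graph $G$ with the following property: for every set $S$ of at most $6k$ vertices, $G\smallsetminus S$ has a component $R(S)$ containing more than half of the vertices of $G$. Bipartite cubic expanders (for example those of \cite{MSS}) provide such a graph with $O(k)$ vertices. Indeed, if $G$ has $N$ vertices and edge expansion $\epsilon$, and there is no such component, then $3|S|\geq\epsilon(N-|S|)$.

Given a function $\gamma$ from the vertices of $G$ to $\F_p$, consider the following linear system. There is an unknown $X_{e,i}$ for each edge $e$ and each $i\in\F_p$. For each vertex $v$ with incident edges $e_1,e_2,e_3$, and each triple with $i_1+i_2+i_3=\gamma(v)$, there is an equation
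$$X_{e_1,i_1}+X_{e_2,i_2}+X_{e_3,i_3}=0.$$
Let $\Gamma_\gamma$ be the bipartite graph that joins each equation to its three unknowns. Unknowns have degree $2p$ and equations have degree 3. Put $\Gamma:=\Gamma_0$ and $\Gamma':=\Gamma_{\gamma'}$, where $\gamma'$ is the indicator function of a vertex $v_0$. These graphs have the same degree sequence. Let $M:=M(\Gamma)$ and $M':=M(\Gamma')$.

\begin{lemma}\label{nullity}
We have $\nul_p(\Gamma)=\nul_p(\Gamma')+2$.
\end{lemma}

\begin{proof}
Comparing the equations indexed by $(i_1,i_2,i_3)$ and $(i_1+1,i_2-1,i_3)$ shows that
$$X_{e_1,i_1+1}-X_{e_1,i_1}=X_{e_2,i_2}-X_{e_2,i_2-1}\qquad\text{for all }i_1,i_2.$$
Since $G$ is connected, the solutions are exactly the functions $X_{e,i}=b_e+\lambda i$ such that $\sum_{e\ni v}b_e=-\lambda\gamma(v)$ for every $v$. If $\gamma=0$, then $\lambda$ is arbitrary. If $\gamma=\gamma'$, then summing over each side of the bipartition of $G$ forces $\lambda=0$. The first system therefore has rank one less than the second. The rank of $\Gamma_\gamma$ is twice the rank of the system.
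\end{proof}

\begin{lemma}\label{equivalent}
The matroids $M$ and $M'$ are $k$-equivalent.
\end{lemma}

\begin{proof}
The ground set of $M$ is partitioned into one {\bf block} for each vertex $w$ of $\Gamma$ and one block of extra points. For odd $p$, the block of $w$ consists of $\ell_w$ and the pairs of the leaves attached to $w$; for $p=2$, it is $\ell_w\cup\ell'_w$. We do the same for $M'$, and we label the points of each block in a way that depends only on the degree of $w$.

To the block of an unknown $X_{e,i}$ we assign the two ends of $e$, to the block of an equation at $v$ we assign $\{v\}$, and to the extra block we assign the empty set. For a flat $F\neq\ho$, let $\sigma(F)$ be the union of the sets assigned to the blocks that meet $F$, and put $\sigma(\ho):=\emptyset$. A proper flat meets at most three blocks, so $|\sigma(F)|\leq6$.

For a vertex $u$ of $G$, define a {\bf \boldmath$u$-shift} to be a function $\delta$ from the edges of $G$ to $\F_p$ such that $\sum_{e\ni v}\delta_e=\gamma'(v)$ for all $v\neq u$. The substitution $X_{e,i}\mapsto X_{e,i+\delta_e}$ is then an isomorphism between the graphs obtained from $\Gamma$ and $\Gamma'$ by deleting the equations at $u$. It induces a bijection between the corresponding unions of blocks, including the extra blocks, and this bijection preserves quadrangles. It also preserves triangles, because any three points of a quadrangle meet the block containing the fourth. Thus $\delta$ gives an isomorphism of posets
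$$\{F\text{ a flat of }M\mid u\notin\sigma(F)\}\;\longrightarrow\;\{F\text{ a flat of }M'\mid u\notin\sigma(F)\}$$
that preserves $\sigma$. The image of $F$ depends only on the values of $\delta$ on edges that meet $\sigma(F)$.

Let $S$ be the union of the sets $\sigma(F)$ over the pebbled flats. The second player maintains the following condition: there are a vertex $u\in R(S)$ and a $u$-shift $\delta$ that takes each pebbled flat of $M$ to its partner. This holds at the start with $u=v_0$ and $\delta=0$, and it guarantees that the second player has not lost.

Suppose that a pair of pebbles is picked up, leaving a set $S'\subset S$ with $|S'|\leq 6(k-1)$. For each set $U$ of at most six vertices, choose $u_U\in R(S'\cup U)$. Both $u$ and $u_U$ lie in $R(S')$, so they are joined by a path that avoids $S'$. Adding a suitable scalar to $\delta$ with alternating signs along this path produces a $u_U$-shift $\delta_U$, which agrees with $\delta$ on every edge that meets $S'$.

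The second player now plays the map $F\mapsto\delta_{\sigma(F)}(F)$. It is a bijection, since for each $U$ it restricts to a bijection between the flats with $\sigma(F)=U$. If the first player chooses $F$, then the condition holds for the new position with $u_{\sigma(F)}$ and $\delta_{\sigma(F)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The graphs $\Gamma$ and $\Gamma'$ have $O(p^2k)$ vertices, so $M$ and $M'$ have $O(p^3k)$ elements. They are $k$-equivalent by Lemma \ref{equivalent}, and for odd $p$ they are realizable over $\Q$ by Lemma \ref{realizable}.

By Theorem \ref{universal} and Lemma \ref{nullity}, the coefficient of $t^2$ in $\pP_M(t)-\pP_{M'}(t)$ is 2. The constant and linear coefficients of the two polynomials agree by Remark \ref{tables}. Their coefficients of $t^3$ and $t^4$ are the dimensions of $\D^1$ and $\D^0$, which vanish because $\hz$ is not resonant. Thus $\pP_M(t)-\pP_{M'}(t)=2t^2$.

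Finally, consider the terms with $F\neq\hz$ in \eqref{recursion}. Through degree two, they involve only constant and linear coefficients of the polynomials $\pP_{M_F}(t)$, so their sums for $M$ and $M'$ agree in those degrees by Remark \ref{tables}. Since $\pZ_M(t)-\pZ_{M'}(t)$ is palindromic about degree two, it is also equal to $2t^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
The case $i\leq1$ is Remark \ref{tables}. For $i\geq2$, let $N$ be the direct sum of $i-2$ copies of the uniform matroid $U_{2,p+1}$. The formula for the linear terms gives
$$\pP_N(t)=(1+t)^{i-2}\qquad\text{and}\qquad\pZ_N(t)=\big(1+(p+2)t+t^2\big)^{i-2}.$$
The matroids $M\oplus N$ and $M'\oplus N$ have rank $2i$, which does not depend on $k$. They are $k$-equivalent, since the second player may use the identity map on the second factor. By multiplicativity, both of their polynomials differ in degree $i$.
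\end{proof}

\begin{remark}
It is worth locating the point at which the characteristic matters. Over any field, Lemma \ref{chow} determines the parity module from the ranks of the maps $\beta$. In characteristic zero, the degree bound of \cite{Singular} fixes these ranks in terms of numbers that can be counted. For example, in rank four it says that every solution of \eqref{plane} and \eqref{interval} is additive.

In characteristic $p$ there can be further solutions, and they need not be visible in any proper interval. When $p$ is odd, the contraction of $M(\Gamma)$ by a point of $\ell_v$ is determined by $n$ and the degree of $v$ in $\Gamma^+$. The lattices of $M$ and $M'$ therefore have the same proper intervals, with the same multiplicities. What separates them is whether $\gamma$ has the same sum on the two sides of the expander $G$.
\end{remark}

\begin{thebibliography}{BHMPW3}

\bibitem[ABD]{ABD}
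A.~Atserias, A.~Bulatov, and A.~Dawar, \emph{Affine systems of equations and counting infinitary logic}, Theoret. Comput. Sci. \textbf{410} (2009), 1666--1683.

\bibitem[AHK]{AHK}
K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

\bibitem[BHMPW1]{Semismall}
T.~Braden, J.~Huh, J.~P.~Matherne, N.~Proudfoot, and B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022), 108646.

\bibitem[BHMPW2]{Singular}
T.~Braden, J.~Huh, J.~P.~Matherne, N.~Proudfoot, and B.~Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem[BHMPW3]{Parity}
T.~Braden, J.~Huh, J.~P.~Matherne, N.~Proudfoot, and B.~Wang, \emph{The parity module of a matroid}, arXiv:2610.20234.

\bibitem[CFI]{CFI}
J.-Y.~Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

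\bibitem[EPW]{EPW}
B.~Elias, N.~Proudfoot, and M.~Wakefield, \emph{The Kazhdan--Lusztig polynomial of a matroid}, Adv. Math. \textbf{299} (2016), 36--70.

\bibitem[FY]{FY}
E.~M.~Feichtner and S.~Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. \textbf{155} (2004), 515--536.

\bibitem[Hel]{Hella}
L.~Hella, \emph{Logical hierarchies in PTIME}, Inform. and Comput. \textbf{129} (1996), 1--19.

\bibitem[JMW]{JMW}
D.~Juteau, C.~Mautner, and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

\bibitem[LLPP]{LLPP}
M.~Larson, S.~Li, S.~Payne, and N.~Proudfoot, \emph{$K$-rings of wonderful varieties and matroids}, Adv. Math. \textbf{441} (2024), 109554.

\bibitem[MSS]{MSS}
A.~Marcus, D.~Spielman, and N.~Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. (2) \textbf{182} (2015), 307--325.

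\bibitem[PXY]{PXY}
N.~Proudfoot, Y.~Xu, and B.~Young, \emph{The $Z$-polynomial of a matroid}, Electron. J. Combin. \textbf{25} (2018), Paper 1.26.

\bibitem[Wil]{Wil}
G.~Williamson, \emph{Schubert calculus and torsion explosion}, J. Amer. Math. Soc. \textbf{30} (2017), 1023--1046.

\end{thebibliography}
\end{document}
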